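# Sharp momentum thresholds for linear convergence of the proximal gradient method with extrapolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wen, Chen and Pong proved R-linear convergence of the extrapolated proximal gradient method under the Luo–Tseng error bound when $\sup_k\beta_k<\sqrt{L/(L+l)}$. We replace this supremum by an average. For bounded runs that accumulate at an isolated stationary point, we allow the whole closed range of coefficients. In particular, FISTA without restart converges linearly under quadratic growth at a unique minimizer, with a global rate of optimal order. When the smooth part is quadratic or the nonsmooth part is absent, we raise the threshold to $(2L+l)/(2L+2l)$. Periodic orbits show that both thresholds are optimal. We also show that the known $o(k^{-6})$ bound for FISTA under the error bound cannot be improved.

## 1. Setting and known results

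Let $F=f+g$ attain its minimum on $\mathbb R^n$. Here $g$ is proper, closed and convex, $f$ is differentiable, and for some $L>0$ and $l\ge0$,
$$\tfrac L2\|\cdot\|^2-f\quad\text{and}\quad f+\tfrac l2\|\cdot\|^2\quad\text{are convex.}$$
This includes the setting of [1]. Put $T(y)=\operatorname{prox}_{g/L}(y-\nabla f(y)/L)$. The fixed points of $T$ form the closed set $\mathcal X$ of stationary points. The algorithm is
$$y_k=x_k+\beta_k(x_k-x_{k-1}),\qquad x_{k+1}=T(y_k),\qquad x_{-1}=x_0\in\operatorname{dom}g .$$
We say that a run *converges linearly* if $x_k$ converges R-linearly to a point of $\mathcal X$ and $F(x_k)$ converges R-linearly.

We use the same hypothesis as [1].

**(EB)** (i) For each $\xi\ge\min F$ there are $\epsilon,\tau>0$ such that $\operatorname{dist}(x,\mathcal X)\le\tau\|x-Tx\|$ whenever $F(x)\le\xi$ and $\|x-Tx\|<\epsilon$. (ii) There is $\delta>0$ such that $\|x-y\|\ge\delta$ whenever $x,y\in\mathcal X$ and $F(x)\ne F(y)$.

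Define
$$\beta_*=\sqrt{\frac{L}{L+l}},\qquad \beta_Q=\frac{2L+l}{2L+2l}.$$
These are the geometric and arithmetic means of $1$ and $L/(L+l)$. Hence $\beta_*<\beta_Q<1$ for $l>0$. For $l=L$ they equal $1/\sqrt2$ and $3/4$.

FISTA [2] uses $\beta_k=(\theta_{k-1}-1)/\theta_k$, where $\theta_{-1}=\theta_0=1$ and $\theta_{k+1}=(1+\sqrt{1+4\theta_k^2})/2$. Thus $\beta_0=\beta_1=0$ and $0<\beta_k<1$ for $k\ge2$. Since $\theta_k-\theta_{k-1}=\frac12+O(1/k)$,
$$\beta_k=1-\frac3k+O\Big(\frac{\log k}{k^2}\Big),\qquad \pi_k:=\prod_{2\le i<k}\beta_i\asymp k^{-3}.\tag{1}$$

The best earlier results known to us are the following.

* **Nonconvex problems.** Wen, Chen and Pong [1] prove linear convergence under (EB) if $\sup\beta_k<\beta_*$. They note that FISTA is not known to converge on their nonconvex quadratic programs. Li and Pong [3] place (EB) in the Kurdyka–Łojasiewicz framework. The standard descent argument in that framework also needs a gap below the threshold.
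* **Convex problems with $\beta_k\to1$.** Liu, Wang and Liu [4] prove sublinear rates under (EB), for regular schedules and steps strictly below $1/L$. For FISTA, their theorem gives $o(k^{-6})$ for values and $O(k^{-2})$ for iterates. Polynomial rates under quadratic growth are proved in [5].
* **Linear convergence without restart.** For FISTA this is known under strong convexity [6, 7]; see [8] for a recent account and [9] for constant momentum. Local results [10–12] use $\ell_1$ structure or partial smoothness, together with uniqueness or nondegeneracy conditions.

## 2. Results

**Theorem 1 (closed range).** Assume (EB) and $0\le\beta_k\le\beta_*$, and put $b_k=\beta_k/\beta_*$. Suppose that $\sum(1-b_k)=\infty$ or that $(x_k)$ is bounded. Then $x_k-x_{k-1}\to0$, $F(x_k)$ converges to a stationary value $\zeta$, and the following hold.

(a) There is $\rho\in(0,1)$ such that, with $\Pi_k=\prod_{i<k}\max\{b_i,\rho\}$,
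$$\|x_k-x_{k-1}\|=O(\Pi_k),\qquad \sum_k\frac{|F(x_k)-\zeta|+\operatorname{dist}^2(x_k,\mathcal X)}{\Pi_k^2}<\infty .$$

(b) If $\limsup_k\frac1k\sum_{i<k}\beta_i<\beta_*$, the run converges linearly.

(c) If some accumulation point of $(x_k)$ is an isolated point of $\mathcal X$, the run converges linearly.

The condition in (b) implies $\sum(1-b_k)=\infty$, so (b) contains the main theorem of [1]. Part (a) extends the rates of [4] to nonconvex problems, the full step and arbitrary schedules. For example, if $b_k$ is the FISTA schedule, then (1) gives $|F(x_k)-\zeta|=o(k^{-6})$ and $\|x_k-x_\infty\|=O(k^{-2})$.

**Theorem 2 (larger threshold).** Assume (EB) and $l>0$, and suppose that $f$ is quadratic or $g=0$. Let $0\le\beta_k\le\beta_Q$. If $\sup\beta_k<\beta_Q$ or $(x_k)$ is bounded, the run converges linearly.

In both theorems, $(x_k)$ is automatically bounded when $F$ is level bounded. Theorem 2 covers the nonconvex examples of [1], which have quadratic $f$ and polyhedral $g$.

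**Theorem 3 (global rate without restart).** Let $l=0$ and $0<\mu\le L$. Suppose that a minimizer $x^*$ satisfies $F(x)-F(x^*)\ge\frac\mu2\|x-x^*\|^2$ whenever $F(x)\le F(x_0)$. Then for every schedule in $[0,1]$, including FISTA and $\beta_k\equiv1$,
$$F(x_k)-F(x^*)\le\exp\Big(1-\frac{\mu k}{11L}\Big)\,\big(F(x_0)-F(x^*)\big)\qquad(k\ge0).$$

No strong convexity, partial smoothness or strict complementarity is needed. The order $\mu/L$ of the exponent is optimal: for $F(x)=f(x)=\mu x^2/2$ and $\beta_k\equiv1$, both characteristic roots have modulus $\sqrt{1-\mu/L}$.

**Theorem 4 (both thresholds are optimal).** Let $l>0$ and $(\beta_k)\subset[0,1]$.

(a) If $\liminf\beta_k>\beta_*$, there are a problem satisfying (EB), with $g$ the indicator of a polytope in $\mathbb R^4$, and a starting point such that neither $x_k$ nor $F(x_k)$ converges.

(b) If $\liminf\beta_k>\beta_Q$, then $f$ in (a) can be taken quadratic. There is also a level-bounded problem satisfying (EB), with $g=0$, on which $x_k$ does not converge.

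Thus, for $l>0$ and either class in Theorem 2, a constant $\beta\in[0,1]$ gives linear convergence on all level-bounded problems satisfying (EB) **if and only if $\beta\le\beta_Q$**. Also, FISTA can fail to converge on a quadratic program, however small $l/L>0$ is.

**Theorem 5 (sharpness for convex problems).** Each example below is convex and satisfies (EB).

(a) Let $(\beta_k)\subset[0,1]$ with $\liminf\beta_k>0$. If the condition in Theorem 1(b) fails, there is a run on a one-dimensional problem that does not converge linearly.

(b) There is a FISTA run on a LASSO problem in $\mathbb R^2$ with $\|x_k-x_\infty\|\asymp k^{-2}$.

(c) For every positive sequence $\varepsilon_k\to0$, there is a FISTA run on a smooth problem in $\mathbb R^2$ with
$$\limsup_k\frac{F(x_k)-\min F}{\varepsilon_kk^{-6}}=\infty .$$

One borderline case is left open. For general $f$ and $g$ with $l>0$, we do not decide whether bounded runs converge linearly when $\beta_k\le\beta_*$, the averages of $\beta_k$ have upper limit $\beta_*$, and no accumulation point is isolated in $\mathcal X$.

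**Sources of ideas.** The energy $H_k$ below is that of [1]. Reading a proximal gradient step as a difference-of-convex step, and sharpening descent by cocoercivity, are known techniques [13, 14]. Cycles on regular polygons were used for the heavy ball method in [15]. The last step of Section 6 is a discrete form of the Haraux–Komornik integral inequality.

## 3. Basic estimates

Dividing $f$ and $g$ by $L$, we assume from now on that $L=1$. Put
$$m=1+l,\qquad\kappa=\sqrt m=1/\beta_*,\qquad h=\tfrac12\|\cdot\|^2-f .$$
Then $h$ is convex, $\nabla h$ is $m$-Lipschitz, and $T=\operatorname{prox}_g\circ\nabla h$. The Bregman distance $D(x,y)=h(x)-h(y)-\langle\nabla h(y),x-y\rangle$ satisfies the standard bounds
$$\tfrac1{2m}\|\nabla h(x)-\nabla h(y)\|^2\le D(x,y)\le\tfrac m2\|x-y\|^2.\tag{2}$$

Sections 3–5 allow an arbitrary $x_{-1}$. Write $F_k=F(x_k)$, $d_k=x_k-x_{k-1}$, and
$$\begin{aligned}
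s_{k+1}&=\nabla h(y_k)-x_{k+1}\in\partial g(x_{k+1}),\\
v_{k+1}&=\nabla f(x_{k+1})+s_{k+1}=\nabla h(y_k)-\nabla h(x_{k+1}),\\
\gamma_k&=g(x_k)-g(x_{k+1})+\langle s_{k+1},d_{k+1}\rangle\ge0 .
\end{aligned}$$
Expanding the definitions gives
$$F_k-F_{k+1}=\gamma_k+\tfrac12\|d_{k+1}\|^2-D(x_k,y_k)+D(x_{k+1},y_k).\tag{3}$$
By (2), it follows that
$$F_{k+1}+\tfrac12\|d_{k+1}\|^2+\tfrac1{2m}\|v_{k+1}\|^2\le F_k+\tfrac12m\beta_k^2\|d_k\|^2.\tag{4}$$

Set
$$H_k=F_k+\tfrac12\|d_k\|^2,\qquad U_k=\tfrac12\|d_k\|^2-D(x_k,y_k),\qquad Q_k=D(x_{k+1},y_k),$$
$$e_k=d_k-\beta_*\big(\nabla h(y_k)-\nabla h(x_k)\big).$$

**Lemma 6.** If $0\le\beta_k\le\beta_*$, then
$$H_k-H_{k+1}\ge U_k+Q_k,\qquad U_k\ge\tfrac12\|e_k\|^2,\qquad Q_k\ge\tfrac1{2m}\|v_{k+1}\|^2.\tag{5}$$
Moreover, for any $z$, the quantity $W_k=D(z,x_k)-\frac\kappa2\|x_{k-1}-z\|^2$ satisfies
$$\tfrac{1+\kappa}2\|d_k\|^2=W_{k+1}-W_k+U_k+Q_k+\kappa\langle e_k,x_k-z\rangle+\langle v_{k+1},x_{k+1}-z\rangle.\tag{6}$$

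*Proof.* The first and third inequalities in (5) follow from (3) and (2). Let $p=\nabla h(y_k)-\nabla h(x_k)$. Monotonicity of $\nabla h$ gives $\langle p,d_k\rangle\ge0$. Hence
$$D(x_k,y_k)=\beta_k\langle p,d_k\rangle-D(y_k,x_k)\le\beta_*\langle p,d_k\rangle-\tfrac12\beta_*^2\|p\|^2,$$
which is the second inequality.

For (6), apply the identity
$$D(z,y)=D(z,x)+D(x,y)+\langle\nabla h(y)-\nabla h(x),x-z\rangle$$
with $y=y_k$, once for $x=x_k$ and once for $x=x_{k+1}$. Subtraction gives
$$D(z,x_{k+1})-D(z,x_k)=\tfrac12\|d_k\|^2-U_k-Q_k+\langle p,x_k-z\rangle-\langle v_{k+1},x_{k+1}-z\rangle .$$
Now substitute $p=\kappa(d_k-e_k)$ and $2\langle d_k,x_k-z\rangle=\|x_k-z\|^2-\|x_{k-1}-z\|^2+\|d_k\|^2$. ∎

Identity (6) controls $d_k$ even at $\beta_k=\beta_*$, where the descent estimate of [1] degenerates.

Recall that $s\in\partial_\eta g(w)$ means $g(u)\ge g(w)+\langle s,u-w\rangle-\eta$ for all $u$. In that case
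$$F(u)\ge F(w)+\langle\nabla f(w)+s,u-w\rangle-\tfrac l2\|u-w\|^2-\eta\quad\text{for all }u.\tag{7}$$

**Lemma 7.** Assume (EB) and fix $\xi\ge\min F$. There are $C,\sigma_0>0$ with the following property. If $F(w)\le\xi$, $s\in\partial_{\sigma^2}g(w)$ and $\|\nabla f(w)+s\|\le\sigma\le\sigma_0$, then some $\bar w\in\mathcal X$ satisfies
$$\|w-\bar w\|\le C\sigma,\qquad |F(w)-F(\bar w)|\le C\sigma^2.$$

*Proof.* Let $r=w-Tw$, so that $r-\nabla f(w)\in\partial g(Tw)$. Adding the subgradient inequalities at $w$ and $Tw$ gives $\|r\|^2\le\langle\nabla f(w)+s,r\rangle+\sigma^2$. Thus $\|r\|\le2\sigma$. For small $\sigma_0$, (EB) supplies $\bar w\in\mathcal X$ with $\|w-\bar w\|\le2\tau\sigma$. To bound $F(w)-F(\bar w)$ on both sides, apply (7) at $w$, and then at $\bar w$ with the subgradient $-\nabla f(\bar w)$. ∎

## 4. Proof of Theorem 1

By (5), $H_k$ decreases to a finite limit, $F_k\le H_0$, and $U_k,Q_k,e_k,v_k\to0$. For large $k$, Lemma 7 gives $\bar x_k\in\mathcal X$ and $\zeta_k=F(\bar x_k)$ with
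$$\|x_k-\bar x_k\|\le C\|v_k\|,\qquad|F_k-\zeta_k|\le C\|v_k\|^2.\tag{8}$$
In particular, $\zeta_k+\frac12\|d_k\|^2$ converges.

**Step 1: $\liminf\|d_k\|=0$.** By (4), $\sum(1-b_k^2)\|d_k\|^2<\infty$. This settles the case $\sum(1-b_k)=\infty$. If $(x_k)$ is bounded, then $W_k$ is bounded and the last four terms of (6) tend to zero. Averaging (6) gives $\frac1N\sum_{k<N}\|d_k\|^2\to0$.

**Step 2: $\zeta_k$ is eventually constant.** The proximal map is nonexpansive, so
$$\|d_{k+1}\|\le\|\nabla h(y_k)-\nabla h(y_{k-1})\|\le m\|d_k\|+\|v_k\|.$$
Let $\eta=\delta/(2m)$. For large $k$, the inequality $\|d_k\|\le\eta$ therefore implies $\|\bar x_{k+1}-\bar x_k\|<\delta$, and so $\zeta_{k+1}=\zeta_k$.

Choose a large $K$ such that $\|d_K\|\le\eta/2$ and $\zeta_k+\frac12\|d_k\|^2$ varies by at most $\eta^2/4$ on $k\ge K$. If $k\ge K$ and $\zeta_k=\zeta_K$, then $\frac12\|d_k\|^2\le\eta^2/8+\eta^2/4$. Hence $\|d_k\|\le\eta$ and $\zeta_{k+1}=\zeta_K$. By induction, $\zeta_k=\zeta_K=:\zeta$ for all $k\ge K$.

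It follows that $\|d_k\|$ converges, and its limit is zero by Step 1. Thus $F_k\to\zeta$ and $H_k\downarrow\zeta$.

**Proof of (a).** Choose $\rho\in(0,1)$ with $(1-\rho^2)C\le\rho^2/(4m)$. Put
$$t_k=\max\{b_k,\rho\}^2,\qquad V_k=H_k-\zeta+\tfrac1{2m}\|v_k\|^2\ge0.$$
For large $k$, (4) and (8) give
$$V_{k+1}\le t_kV_k+(1-t_k)(F_k-\zeta)-\frac{t_k}{2m}\|v_k\|^2\le t_k\Big(V_k-\frac{\|v_k\|^2}{4m}\Big).$$
Divide by $\Pi_{k+1}^2=t_k\Pi_k^2$ and sum. This yields $V_k=O(\Pi_k^2)$ and $\sum\|v_k\|^2/\Pi_k^2<\infty$. Now use (8) and $\frac12\|d_k\|^2\le V_k+C\|v_k\|^2$.

**Proof of (b).** We have $\max\{b,\rho\}\le1-(1-\rho)(1-b)$ for $b\in[0,1]$. Hence
$$\Pi_k\le\exp\Big(-(1-\rho)\sum_{i<k}(1-b_i)\Big),$$
which decays geometrically under the hypothesis. Apply (a).

**Proof of (c).** Let $x^*$ be the isolated accumulation point. A subsequence of $\bar x_k$ tends to $x^*$, and $\bar x_{k+1}-\bar x_k\to0$. So $\bar x_k=x^*$ for all large $k$. By (8), $\|d_{k+1}\|\le C(\|v_k\|+\|v_{k+1}\|)$. Therefore, by (8) and (5),
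$$H_{k+1}-\zeta\le C'\big(\|v_k\|^2+\|v_{k+1}\|^2\big)\le C''(H_{k-1}-H_{k+1}).$$
Thus $H_k-\zeta$ contracts by the factor $C''/(1+C'')$ every two steps. By (5), $v_k$ decays geometrically, and (8) finishes the proof. ∎

## 5. Proof of Theorem 2

### Quadratic $f$

Write $b=\beta_Q=\frac12(1+\frac1m)$. Let $A=\nabla^2f$, $M=I-A$ and $N=I-M/m$. Then
$$M\succeq0,\qquad N\succeq0,\qquad A=-lI+mN,\qquad m(1-b)=l/2 .$$
With $\|d\|_M^2=\langle d,Md\rangle$, we have $D(x,y)=\frac12\|x-y\|_M^2$. Use the energy $E_k=F_k+\frac b2\|d_k\|_M^2$. By (3),
$$\begin{aligned}\Delta_k:=E_k-E_{k+1}={}&\gamma_k+\tfrac12\langle d_{k+1},Nd_{k+1}\rangle+\tfrac{\beta_k}2\|d_{k+1}-d_k\|_M^2\\&+\tfrac{b-\beta_k}2\big(\|d_k\|_M^2+\|d_{k+1}\|_M^2\big).\end{aligned}\tag{9}$$
Every term is nonnegative. Hence $F_k\le E_0$ and $\sum\Delta_k<\infty$.

The last two terms of (9) sum to at least $\frac b4\|d_{k+1}-d_k\|_M^2$. So the three vectors
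$$Nd_{k+1},\qquad M(d_{k+1}-d_k),\qquad(b-\beta_k)Md_{k+1}$$
are $O(\sqrt{\Delta_k})$, with constants independent of $k$. Since $v_{k+1}=M(\beta_kd_k-d_{k+1})$ and $I=N+M/m$, we obtain
$$\begin{gathered}Ad_{k+1}=-l\,d_{k+1}+O(\sqrt{\Delta_k}),\qquad v_{k+1}=-\tfrac l2d_{k+1}+O(\sqrt{\Delta_k}),\\ d_{k+2}-d_{k+1}=O\big(\sqrt{\Delta_k+\Delta_{k+1}}\big).\end{gathered}\tag{10}$$

We first show that $d_k\to0$. If $\sup\beta_k<b$, then (9) gives $\|d_{k+1}\|^2=O(\Delta_k)$. If $(x_k)$ is bounded, then (10) gives $j\,d_k=x_{k+j}-x_k+o(1)$ for each fixed $j$, and we let $j\to\infty$.

Hence $v_k\to0$, and Lemma 7 gives (8). Since $\bar x_{k+1}-\bar x_k\to0$, we have $\zeta_k=\zeta$ for large $k$. Thus $E_k\downarrow\zeta$.

**Claim.** For large $k$,
$$\|d_{k+1}\|^2=O(\Delta_k+\Delta_{k+1}).\tag{11}$$

The idea is that a step with little dissipation would produce two nearby, almost stationary points with different values.

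Put $\sigma^2=\Delta_k+\Delta_{k+1}$, $d=d_{k+1}$ and $w=x_{k+1}-d/2$. The function
$$u\mapsto g(u)-g(x_{k+1})-\langle s_{k+1},u-x_{k+1}\rangle$$
is convex and nonnegative. It vanishes at $x_{k+1}$ and equals $\gamma_k\le\sigma^2$ at $x_k$. Hence $s_{k+1}\in\partial_{\sigma^2}g(w)$. By (10),
$$\nabla f(w)+s_{k+1}=v_{k+1}-\tfrac12Ad=O(\sigma).$$
Likewise, $\gamma_{k+1}\le\sigma^2$ gives $\frac12(s_{k+1}+s_{k+2})\in\partial_{\sigma^2}g(x_{k+1})$. By (10),
$$\nabla f(x_{k+1})+\tfrac12(s_{k+1}+s_{k+2})=\tfrac12(v_{k+1}+v_{k+2}-Ad_{k+2})=O(\sigma).$$

Convexity of $F+\frac l2\|\cdot\|^2$ gives $F(w)\le E_0+\frac l8\|d\|^2\le E_0+1$ for large $k$. So Lemma 7 applies at both $w$ and $x_{k+1}$. The resulting stationary points are within $o(1)$ of $\bar x_k$, so both have value $\zeta$. Therefore $F(w)-F_{k+1}=O(\sigma^2)$.

On the other hand, (7) and (10) give
$$F(w)-F_{k+1}\ge-\tfrac12\langle v_{k+1},d\rangle-\tfrac l8\|d\|^2\ge\tfrac l8\|d\|^2-O(\sigma\|d\|).$$
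Since $l>0$, we get $\|d\|=O(\sigma)$. This proves (11).

Finally, $\|v_k\|\le m(\|d_{k-1}\|+\|d_k\|)$. By (8) and (11),
$$E_{k+1}-\zeta\le E_k-\zeta\le C'\big(\|d_{k-1}\|^2+\|d_k\|^2\big)\le C''(E_{k-2}-E_{k+1}).$$
Thus $E_k-\zeta$ decays geometrically. So do $\Delta_k$, $d_k$ and $F_k-\zeta$. The limit of $x_k$ lies in $\mathcal X$ by (8).

### The case $g=0$

Here $T=\nabla h$. The conjugate $h^*$ is $\frac1m$-strongly convex, so $\tilde g=mh^*-\frac12\|\cdot\|^2$ is proper, closed and convex. Let $\tilde f=-\frac l2\|\cdot\|^2$. The proximal gradient map of $\tilde F=\tilde f+\tilde g$ is
$$\operatorname{prox}_{\tilde g}(my)=\operatorname*{argmin}_u\{h^*(u)-\langle u,y\rangle\}=\nabla h(y).$$
So the two problems have the same iteration, residual and stationary set.

The Fenchel–Young inequality gives
$$\tilde F(x)=m\big(h^*(x)-\tfrac12\|x\|^2\big)\ge mF(x),$$
with equality on $\mathcal X$. Hence $\tilde F$ attains its minimum and inherits (EB). It is level bounded if $F$ is.

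Apply the quadratic case starting from $x_1\in\operatorname{dom}\tilde g$. Then $x_k$ converges R-linearly to a point of $\mathcal X$. The values $F(x_k)$ converge R-linearly because $f$ is locally Lipschitz. ∎

## 6. Proof of Theorem 3

Normalize $x^*=0$ and $F(x^*)=0$. Now $m=\kappa=1$ and $\mu\le1$. Since $F_k\le H_k\le H_0=F_0$, the growth condition holds at every iterate.

By convexity, $\frac\mu2\|x_{k+1}\|^2\le F_{k+1}\le\langle v_{k+1},x_{k+1}\rangle$. Hence $\|x_{k+1}\|\le2\|v_{k+1}\|/\mu\to0$. By (5),
$$F_{k+1}\le\langle v_{k+1},x_{k+1}\rangle\le\frac{4Q_k}\mu,\qquad \langle e_k,x_k\rangle\le\frac{\|e_k\|^2}{2\mu}+\frac\mu2\|x_k\|^2\le\frac{U_k}\mu+F_k .$$
Insert these bounds in (6) with $z=0$:
$$2H_k\le W_{k+1}-W_k+\Big(1+\frac1\mu\Big)U_k+\Big(1+\frac4\mu\Big)Q_k+3F_k .$$
We sum over $k\ge j$, using $W_k\to0$ and
$$\sum_{k\ge j}(U_k+Q_k)\le H_j,\qquad\sum_{k\ge j}F_k\le H_j+\frac4\mu\sum_{k\ge j}Q_k,$$
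$$-W_j\le\tfrac12\|x_{j-1}\|^2\le\|x_j\|^2+\|d_j\|^2\le\frac2\mu H_j .$$
The result is
$$S_j:=\sum_{k\ge j}H_k\le\Big(2+\frac9\mu\Big)H_j\le KH_j,\qquad K=\frac{11}\mu .$$
Thus $S_{j+1}=S_j-H_j\le(1-1/K)S_j$, and $S_j\le Ke^{-j/K}H_0$.

Let $r=\lceil K\rceil$. For $k\ge r-1$, monotonicity of $H$ gives
$$H_k\le S_{k-r+1}/r\le e^{1-k/K}H_0 .$$
For $k<r-1$ the same bound follows from $H_k\le H_0$. ∎

## 7. Proof of Theorem 4

We construct a planar cycle, then add two coordinates that steer a run from rest onto it.

### Step 1: a planar cycle

Identify $\mathbb R^2$ with $\mathbb C$. Choose $\beta'$ strictly between the relevant threshold and $\liminf\beta_k$. For a large integer $K$, let
$$\phi=\pi/K,\qquad\omega=e^{2i\phi},\qquad\Lambda=\operatorname{conv}\{\omega^j:j\in\mathbb Z\}.$$
The normal cone of $\Lambda$ at $1$ is $\Gamma=\{re^{i\alpha}:r\ge0,\ |\alpha|\le\phi\}$. Uniformly for $\beta\in[\beta',1]$,
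$$Y(\beta):=(1+\beta)\omega^{-1}-\beta\omega^{-2}=1-2i(1-\beta)\phi+O(\phi^2).$$
We construct a convex function $h_0$, invariant under multiplication by $\omega$, whose gradient is piecewise affine and $m$-Lipschitz, and such that
$$\nabla h_0(Y(\beta))-1\in\operatorname{int}\Gamma\qquad(\beta'\le\beta\le1).\tag{12}$$

*If $\beta'>\beta_Q$,* take $h_0(w)=\frac m2|w|^2$. Then
$$\arg(mY(\beta)-1)=-\frac{1-\beta}{1-\beta_Q}\,\phi+O(\phi^2),$$
so (12) holds for large $K$.

*If only $\beta'>\beta_*$ is assumed,* put
$$t=\frac{1-\beta'}{1-\beta_*}\in(0,1),\qquad a=\kappa-it(\kappa-1)\phi,$$
$$h_0(w)=\tfrac m2|w|^2-\tfrac1{2m}\operatorname{dist}^2(mw,a\Lambda).$$
Then $\nabla h_0(w)=\operatorname{proj}_{a\Lambda}(mw)$, which is monotone, piecewise affine and $m$-Lipschitz. Expansion gives
$$\frac{mY(\beta)}a-1=(\kappa-1)\Big[1+i\Big(t-2\,\frac{1-\beta}{1-\beta_*}\Big)\phi\Big]+O(\phi^2).$$
The coefficient of $i\phi$ in the bracket lies in $[-t,t]$. So for large $K$ this number lies in $\Gamma$, which means that $\nabla h_0(Y(\beta))=a$. Since $\arg(a-1)=-\arctan(t\phi)$, (12) follows.

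In either case, set $h_1(w)=h_0(w)+\eta\operatorname{Re}w$. For small $\eta>0$, (12), compactness and symmetry give
$$\big\langle\nabla h_1\big(\omega^k+\beta(\omega^k-\omega^{k-1})\big)-\omega^{k+1},\ \omega^j-\omega^{k+1}\big\rangle\le0\tag{13}$$
for all $j,k$ and all $\beta\in[\beta',1]$.

### Step 2: starting from rest

Choose $J\ge2$ with $\beta_k\ge\beta'$ for all $k\ge J-1$. For any sequence $(u_k)$, write $\hat u_k=u_k+\beta_k(u_k-u_{k-1})$. Define
$$z_{-1}=z_0=0,\qquad z_{k+1}=\hat z_k-1\quad(0\le k<J),\qquad z_k=z_J\quad(k\ge J).$$
Then $z_{k+1}\le z_k-1$ for $0\le k<J$. For $\varepsilon>0$, put
$$c_k=\big(z_k,\ \varepsilon(\tfrac l2z_k^2+mz_k)\big),\qquad h_2(z,u)=\tfrac m2(z^2+u^2)-u/\varepsilon .$$
A direct computation gives, uniformly in $j,k\ge0$,
$$\begin{aligned}\langle\nabla h_2(\hat c_k)-c_{k+1},c_j-c_{k+1}\rangle={}&m(\hat z_k-z_{k+1}-1)(z_j-z_{k+1})\\&-\tfrac l2(z_j-z_{k+1})^2+O(\varepsilon^2).\end{aligned}\tag{14}$$
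The first term vanishes for $k<J$. It is nonpositive for $k\ge J$, since then $\hat z_k\le z_{k+1}\le z_j$. Fix $\varepsilon$ so small that (14) is at most $-l/4$ whenever $z_j\ne z_{k+1}$.

For $R>0$, define on $\mathbb C\times\mathbb R^2$
$$h(w,c)=h_1(w)+R^2h_2(c/R),\qquad x_k=(\omega^k,Rc_k)\quad(k\ge0),\qquad x_{-1}=x_0 .$$
Let $P$ be the convex hull of the finitely many distinct points $x_k$. Let $g$ be its indicator, and let $f=\frac12\|\cdot\|^2-h$. This $f$ satisfies the standing assumptions. It is quadratic when $h_0$ is.

We claim that for large $R$,
$$\langle\nabla h(\hat x_k)-x_{k+1},x_j-x_{k+1}\rangle\le0\qquad(j,k\ge0).$$
The left side is a bounded planar term, independent of $R$, plus $R^2$ times (14). So it is negative for large $R$ when $z_j\ne z_{k+1}$. If $z_j=z_{k+1}$, then (14) vanishes. In that case either $j=k+1$, or $k\ge J-1$ and (13) applies. This proves the claim.

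Therefore $x_{k+1}=\operatorname{proj}_P\nabla h(\hat x_k)=T(\hat x_k)$, so $(x_k)$ is a run. For $k\ge J$ it is periodic and nonconstant, and $F(x_k)=\text{const}-\eta\operatorname{Re}\omega^k$. Neither sequence converges.

### Step 3: the error bound and the case $g=0$

Robinson's theorem [16] states that a multifunction whose graph is a finite union of polyhedra is locally upper Lipschitz at every point. The map $I-T$ is piecewise affine. Applying the theorem to its inverse at $0$ gives (EB)(i).

The set $\mathcal X$ is a finite union of polyhedra. By (7),
$$|F(x)-F(y)|\le\tfrac l2\|x-y\|^2\qquad(x,y\in\mathcal X).$$
Subdividing segments shows that $F$ is constant on each of these polyhedra. So $F(\mathcal X)$ is finite, and the same inequality gives (EB)(ii).

In the quadratic example, $T(y)=\operatorname{proj}_P(my+c)$ for a fixed vector $c$. This is the gradient of a convex function $\tilde h$, and it is bounded and $m$-Lipschitz. Hence $\frac12\|\cdot\|^2-\tilde h$ is coercive and satisfies the standing assumptions. With $g=0$ it has the same map $T$ and the same run. The argument just given proves (EB) for it. ∎

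## 8. Proof of Theorem 5

Parts (a) and (b) use the elementary fact that momentum keeps the iterates moving inside the solution set.

**(a)** Let $g=0$ and $f'(u)=-\min\{1,\max\{-u,0\}/2\}$ on $\mathbb R$. Then $\mathcal X=[0,\infty)$ and (EB) holds. Choose $k_0\ge1$ and $c>0$ with $\beta_k\ge c$ for $k\ge k_0$. If $x_0$ is sufficiently negative, then $d_{k_0}\ge1$. Since $d_{k+1}\ge\beta_kd_k$,
$$d_k\ge\prod_{k_0\le i<k}\beta_i\ge\exp\Big(-\frac1c\sum_{i<k}(1-\beta_i)\Big)\qquad(k\ge k_0).\tag{15}$$
If the averages of $\beta_i$ have upper limit $1$, then $\limsup d_k^{1/k}\ge1$. This excludes R-linear convergence.

**(b)** For FISTA, the scalar run in (a) converges by Theorem 1(a). By (15) and (1), its distance to its limit is at least $c'k^{-2}$ for some $c'>0$.

Consider the LASSO problem
$$F(p,q)=\tfrac14(p+q-2a)^2+|p|+|q|,$$
which has $L=1$ and satisfies (EB) by Robinson's theorem. Use the affine coordinate $u=(p-q)/2+a-1$. When $u\le2a-2$, the soft-thresholding formula shows that $T$ acts on this coordinate by
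$$u\mapsto u+\min\{1,\max\{-u,0\}/2\}.$$
Choose $a$ so large that all extrapolated points of the scalar run are at most $2a-2$. Start the LASSO run with the same value of $u$. Its $u$-coordinate then reproduces the scalar run, which gives the lower bound. Theorem 1(a) gives the upper bound.

**(c)** For a nonempty closed convex set $S\subset\mathbb C$, take $g=0$ and $f=\frac14\operatorname{dist}^2(\cdot,S)$. Then $T=\frac12(I+\operatorname{proj}_S)$ and (EB) holds. Put $p_k=\operatorname{proj}_Sx_k$, and note that $\operatorname{proj}_Sy_k=p_{k+1}$. We build $S$ so that the run has infinitely many glancing collisions with its boundary.

*One collision.* Suppose that $S$ is a half-plane. Let $\nu_k$ be the signed distance of $x_k$ to its boundary, positive inside, and let $\delta_k=\nu_k-\nu_{k-1}$. Step $k$ multiplies the tangential velocity by $\beta_k$, and $\delta_{k+1}\ge\beta_k\delta_k$.

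Suppose that $\nu_r<0$ for some $r\ge2$. Theorem 1(a), which allows any initial velocity, gives $\operatorname{dist}(x_k,S)=o(\pi_k)$. So $\delta_k>0$ for some $k>r$, and from then on $\delta_k\ge c\pi_k$ with $c>0$. Hence $\nu_{k+1}=\nu_k+\delta_{k+1}>0$ for large $k$. From its first entry into the interior after time $r$, the run moves inward along a ray, with $d_{k+1}=\beta_kd_k$.

Suppose also that $\nu_K=0$ and that $\beta_k^2\ge\frac23$ for $k\ge K$. Apply (4) to the normal coordinate, for which $v_{k+1}^2=F_{k+1}$. This gives
$$3F_{k+1}+\delta_{k+1}^2\le2F_k+\beta_k^2\delta_k^2\le\beta_k^2(3F_k+\delta_k^2),$$
and therefore
$$|\delta_k|\le|\delta_K|\,\pi_k/\pi_K\qquad(k\ge K).\tag{16}$$
So the outgoing angle with the boundary is at most the incoming angle.

*Induction.* Fix $x_0=-1$. We construct decreasing sets $S_j$ and angles $0\le\psi_j\le\frac12(1-2^{-j})$ such that the run for $S_j$ has two properties:

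1. It converges to an interior point of $S_j$, and $d_k=c_j\pi_ke^{i\psi_j}$ for large $k$, with $c_j>0$.
2. Every nonzero increment $p_{k+1}-p_k$ has argument in $[0,\psi_j]$.

Take $S_0=\{\operatorname{Re}x\ge0\}$ and $\psi_0=0$. The run is real and increasing with $x_2=-\frac14$, so the collision analysis gives both properties.

Given $S_j$, put $\alpha=2^{-j-3}$ and $\varphi=\psi_j+\alpha$. For a large $K$, let
$$\mathcal H=\{x:\operatorname{Im}(e^{-i\varphi}(x-x_K))\ge0\},\qquad S_{j+1}=S_j\cap\mathcal H .$$
Since $p_K=x_K$, property 2 gives $p_k\in\mathcal H$ for $k\le K$. So the run and its projections are unchanged up to time $K$.

From time $K$, continue the run using $\mathcal H$ alone. By (16), its iterates, extrapolated points and their projections stay within $O(K^{-2})$ of $x_K$. For large $K$, they lie in a closed ball inside the interior of $S_j$. Hence this continuation is also the run for $S_{j+1}$.

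The run meets $\partial\mathcal H$ at angle $\alpha$, and
$$\operatorname{dist}(x_{K+1},\mathcal H)=\tfrac12c_j\pi_{K+1}\sin\alpha>0.\tag{17}$$
It leaves in a direction $\psi_{j+1}\in(\varphi,\varphi+\alpha]$. This gives property 1 and the bound on $\psi_{j+1}$.

For property 2, the projections move in direction $\varphi$ until the run re-enters the interior. At the entry step, their increment has argument in $[\varphi,\psi_{j+1}]$. Afterwards it has argument $\psi_{j+1}$.

The constants $c_j$ and $\alpha$ do not depend on $K$. By (1) and (17), we may choose $K=K_j$, larger than all earlier choices, so that
$$\tfrac14\operatorname{dist}^2(x_{K_j+1},S_{j+1})\ge j\,\varepsilon_{K_j+1}(K_j+1)^{-6}.$$

*The limit set.* Let $S=\bigcap_jS_j$. For each $k$, the points $x_k$ and $p_k$ are the same for all large $j$. So $p_k\in S$, and these limiting points $x_k$ form the run for $S$. Since $S\subset S_{j+1}$, we have $F(x_{K_j+1})\ge j\,\varepsilon_{K_j+1}(K_j+1)^{-6}$ for every $j$, while $\min F=0$. ∎
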